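\documentclass{amsart}
\usepackage{amssymb,amsthm,amsmath}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title{Polynomial automata and their reversals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compare functions computed by polynomial automata which read their input
in opposite directions. Equality is decidable as soon as one of the two
automata is invertible, and the other one may then be replaced by a
deterministic parser with polynomial actions. The vanishing of the product
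is undecidable, and so is the validity of a polynomial identity in a
recursive polynomial program.
\end{abstract}
\maketitle

\section{Introduction}

Let $\Sigma$ be a finite alphabet. A \emph{polynomial automaton} keeps
finitely many rational numbers in its registers, and applies a polynomial map
to them for each letter of its input. In \cite{BDSW} Benedikt, Duff, Sharad
and Worrell studied the problem of deciding whether the resulting function
$\Sigma^*\to\Q$ is zero. It is decidable by Hilbert's basis theorem. The same
method was used for polynomial programs by M\"uller-Olm and Seidl \cite{MS},
and for trees by Seidl, Maneth and Kemper \cite{SMK}; see the survey
\cite{B}.

The method compares two devices by running them side by side, so it requires
that they traverse the input in the same order. This fails when one automaton
reads from the left and the other from the right, or when a loop is compared
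with a computation along a parse tree. Recursive programs present a related
difficulty, because the assignments made on return are performed in the order
opposite to that of the calls. Whether polynomial identities can be decided
for all recursive polynomial programs was left open by M\"uller-Olm, Petter
and Seidl \cite{MPS}, who gave methods for special classes.

In this paper we solve the comparison problem when one of the two devices is
an invertible automaton, and we answer the question on recursive programs in
the negative. We fall short of deciding the equality of an automaton and a
reversed automaton when neither is invertible.

Section \ref{S:prelim} contains the definitions. In section \ref{S:inv} we
prove that the function computed by an invertible automaton is determined by
finitely many of its values and finitely many polynomial identities among its
own translates (Theorem \ref{T:description}). For one-letter alphabets,
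identities among translates were studied in \cite{CMPPS} and \cite{CDMP}. Such
identities express later values as fractions in earlier ones, and the
difficulty is that denominators may vanish. We show that a single denominator
serves for all translates, and we use a reduction modulo a prime to find,
close to every word, a word at which it is nonzero.

The decision procedure is given in section \ref{S:parsers}
(Theorem \ref{T:decide}). The undecidability results are in section
\ref{S:undec} (Theorem \ref{T:product} and Corollary \ref{C:recursive}). Their
proof is short and combines known devices, which are credited there.

All polynomials have rational coefficients. Varieties are identified with
their sets of complex points, and need not be irreducible.

\section{Preliminaries}\label{S:prelim}

A \emph{polynomial automaton} consists of a point $x_0\in\Q^r$, a polynomial
map $A_a:\C^r\to\C^r$ for each $a\in\Sigma$, and a polynomial $q$ on $\C^r$.
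We write $xa=A_a(x)$, so that $\Sigma^*$ acts on the right. The points $x_0w$
are the \emph{reachable states}, and the automaton \emph{computes} the
function $f(w)=q(x_0w)$. The empty word is denoted by $\varepsilon$. The
\emph{reversal} of a function $g:\Sigma^*\to\Q$ is
\[
\tilde g(a_1\cdots a_n)=g(a_n\cdots a_1).
\]

An \emph{identity} consists of words $v_1,\dots,v_m$ and a polynomial $\Phi$
in $m$ variables. A function $g$ \emph{satisfies} it if
\[
\Phi\bigl(g(wv_1),\dots,g(wv_m)\bigr)=0\qquad\text{for all }w\in\Sigma^*.
\]

A \emph{polynomial grammar} has finitely many sorts $X$, each with a dimension
$d_X$, and finitely many rules $X\leftarrow P(X_1,\dots,X_k)$, where $k\ge0$
and $P$ is a polynomial map of the appropriate dimensions. Its \emph{value
sets} are the smallest sets $V_X\subset\Q^{d_X}$ such that
$P(V_{X_1}\times\dots\times V_{X_k})\subset V_X$ for every rule. We recall the
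following known result and its proof.

\begin{proposition}[\cite{SMK}, \cite{B}]\label{P:hilbert}
Given a polynomial grammar and a sort $X$, it is decidable whether
$V_X\subset\{0\}$.
\end{proposition}

\begin{proof}
If the inclusion fails, an enumeration of $V_X$ shows this. In parallel,
enumerate the families of varieties defined over $\Q$, one for each sort. Test
by the Nullstellensatz whether the family is closed under the rules and its
member of sort $X$ lies in $\{0\}$. Such a family proves the inclusion. If the
inclusion holds, the Zariski closures of the value sets form such a family.
\end{proof}

In particular, we can decide whether the function computed by a polynomial
automaton satisfies a given identity. Indeed, the reachable states form a
value set, and the identity asserts that a polynomial vanishes on it.

\section{Invertible automata.}\label{S:inv}

\begin{definition}
A polynomial automaton is \emph{invertible} if for each $a\in\Sigma$ there is
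a polynomial map $A'_a$ such that $A'_a(xa)=x$ for every reachable state $x$.
\end{definition}

This holds if each $A_a$ is a polynomial automorphism, for example
$(x,y)\mapsto(y,x+y^2)$.

In this section we fix an invertible automaton and let $f$ be the function
which it computes. Let $Y$ be the Zariski closure of the set of reachable
states. Rational points are dense in every irreducible component of $Y$, so
each component is defined over $\Q$.

Each $A_a$ maps $Y$ into $Y$, and $A'_aA_a$ is the identity on $Y$. Hence
$A_a$ induces a surjective endomorphism of the Noetherian ring $\Q[Y]$, which
is therefore an automorphism. Thus the free group $G$ on $\Sigma$ acts on $Y$
by automorphisms defined over $\Q$.

\begin{lemma}\label{L:window}
There are $v_1,\dots,v_m\in\Sigma^*$ such that the map
\[
\tau:Y\to\C^m,\qquad \tau(x)=\bigl(q(xv_1),\dots,q(xv_m)\bigr),
\]
has the following property. For every $v\in G$, the function
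$x\mapsto q(xv)$ is constant on the fibres of $\tau$.
\end{lemma}

\begin{proof}
Let $E\subset Y\times Y$ be the closed set defined by the equations
$q(xv)=q(x'v)$ for $v\in\Sigma^*$. Finitely many of them, given by
$v_1,\dots,v_m$, suffice to define it.

For the diagonal action we have $Ea\subset E$ for every $a\in\Sigma$. The
chain of closed sets $E\supset Ea\supset Ea^2\supset\cdots$ stabilizes. Since
$a$ acts bijectively, $Ea=E$. So $E$ is stable under $G$, and $(x,x')\in E$
implies $q(xv)=q(x'v)$ for all $v\in G$.
\end{proof}

In the next lemma it is essential that $Q$ does not depend on $v$.

\begin{lemma}\label{L:denominator}
There is a polynomial $Q$ on $\C^m$, with $Q\circ\tau$ not identically zero on
$Y$, such that for each $v\in G$ there are an integer $N_v\ge1$ and a
polynomial $P_v$ with
\begin{equation}\label{E:descent}
Q(\tau(x))^{N_v}\,q(xv)=P_v(\tau(x))\qquad\text{for all }x\in Y.
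\end{equation}
\end{lemma}

\begin{proof}
Let $Z$ be the closure of $\tau(Y)$. Choose an irreducible component $Z_0$ of
$Z$, and an irreducible component $Y_0$ of $Y$ such that $\tau(Y_0)$ is a dense
subset of $Z_0$. By Chevalley's theorem $\tau(Y_0)$ contains a dense open
subset of $Z_0$, defined over $\Q$. We can therefore choose $Q$ so that
\[
U=\{z\in Z: Q(z)\neq0\}
\]
is a nonempty smooth open subset of $Z_0$ contained in $\tau(Y_0)$.

Fix $v\in G$ and put $\varphi(x)=q(xv)$. This function is constant on the
fibres of $\tau$, and the characteristic is zero. Hence
$\varphi|_{Y_0}=\rho\circ\tau$ for a unique rational function $\rho$ on $Z_0$.
By uniqueness, $\rho$ is defined over $\Q$.

We claim that $\rho$ is regular on $U$. Otherwise, as $U$ is smooth, $\rho$ has
a pole along a divisor. There is then a point $z\in U$ at which $1/\rho$ is
regular and zero. Choose $y\in Y_0$ with $\tau(y)=z$. Both factors in the
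equality
\[
\varphi\cdot\bigl((1/\rho)\circ\tau\bigr)=1
\]
of rational functions on $Y_0$ are regular at $y$, and the second vanishes
there. This is a contradiction.

Thus $\rho=P/Q^N$ on $U$ for some polynomial $P$ and some $N\ge0$. So
$(Q\circ\tau)^N\varphi=P\circ\tau$ on $Y_0\cap\tau^{-1}(U)$. Every fibre over
$U$ meets $Y_0$, and both sides are constant on fibres. The equality therefore
holds on all of $\tau^{-1}(U)$. After one more multiplication by $Q\circ\tau$,
it holds on $Y$.
\end{proof}

\begin{theorem}\label{T:description}
From an invertible automaton computing $f$, one can compute a finite set of
identities and a finite set $I\subset\Sigma^*$ with the following property. The
function $f$ is the only function $\Sigma^*\to\Q$ which satisfies these
identities and agrees with $f$ on $I$.
\end{theorem}

\begin{proof}
For any function $g$ put $\tau_g(w)=(g(wv_1),\dots,g(wv_m))$, so that
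$\tau_f(w)=\tau(x_0w)$. The reachable states are dense in $Y$. Hence there is a
word $w_0$ with $Q(\tau_f(w_0))\ne0$.

Choose a prime $p$ which divides no denominator in $x_0$, $A_a$, $A'_a$, $q$
or $Q$, and does not divide the numerator of $Q(\tau_f(w_0))$. Let
$[w]\in\F_p^r$ be the reduction of $x_0w$, and let $S$ be the set of all $[w]$.
Each letter maps $S$ into itself, injectively because of $A'_a$. So each letter
permutes the finite set $S$, and the inverse permutation is induced by a power
of that letter. It follows that $\Sigma^*$ acts transitively on $S$.

For $s\in S$ choose $u_s\in\Sigma^*$ with $su_s=[w_0]$. Then
\begin{equation}\label{E:unit}
Q\bigl(\tau_f(wu_{[w]})\bigr)\not\equiv0\pmod p
\qquad\text{for all }w\in\Sigma^*.
\end{equation}
For $s\in S$ let
\[
T_s=\{\varepsilon\}\cup\{a\,u_{sa}\,v_i: a\in\Sigma,\ 1\le i\le m\}.
\]
Given $t\in T_s$, apply \eqref{E:descent} with $v=u_s^{-1}t\in G$ and
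$x=x_0wu_s$. We obtain an integer $N_{s,t}$ and a polynomial $P_{s,t}$ such
that the identity
\begin{equation}\label{E:identity}
Q\bigl(\tau_g(wu_s)\bigr)^{N_{s,t}}\,g(wt)=P_{s,t}\bigl(\tau_g(wu_s)\bigr)
\qquad\text{for all }w\in\Sigma^*
\end{equation}
holds for $g=f$. No inverse letters occur in it. We take the finitely many
identities \eqref{E:identity}, and
$I=\{u_{[\varepsilon]}v_i:1\le i\le m\}$.

Suppose that $g$ satisfies these identities and agrees with $f$ on $I$. We show
by induction on the length of $w$ that
\begin{equation}\label{E:induction}
\tau_g(wu_{[w]})=\tau_f(wu_{[w]}).
\end{equation}
For $w=\varepsilon$ this is the agreement on $I$. Assume it for $w$, and put
$s=[w]$. By \eqref{E:unit}, the coefficient of $g(wt)$ in \eqref{E:identity} is
nonzero. Comparing the identity for $g$ with that for $f$ gives $g(wt)=f(wt)$
for all $t\in T_s$. The words $t=au_{sa}v_i$ give \eqref{E:induction} for $wa$,
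which completes the induction. The word $t=\varepsilon$ gives $g(w)=f(w)$.

It remains to find such data effectively. The uniqueness argument used only
\eqref{E:unit} and the fact that $f$ satisfies \eqref{E:identity}. Consider any
proposed $v_i$, $Q$, $p$, $u_s$, $N_{s,t}$ and $P_{s,t}$, with $p$ dividing no
denominator in $Q$ or in the automaton. The first condition is a finite
computation in $\F_p$, and the second is decidable by Proposition
\ref{P:hilbert}. We search through all proposals. We have shown that the search
ends.
\end{proof}

\section{Comparison with reversals and parsers.}\label{S:parsers}

By Theorem \ref{T:description}, an invertible automaton can be compared with
any device for which identities are decidable. We now describe a large class
of such devices.

\begin{definition}
A \emph{polynomial parser} has a finite set $\Gamma$ of symbols, containing a
symbol $\bot$, and a binary operation $*$ on $\Gamma$. A \emph{cell} is an
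element of $\Gamma\times\Q^r$. A cell $c_a$ is given for each
$a\in\Sigma\cup\{\dashv\}$, where $\dashv$ is an end marker. Some pairs
$(\gamma,\delta)\in\Gamma^2$ with $\gamma\neq\bot$ are called \emph{merging}.
Each of them has a polynomial map
$P_{\gamma\delta}:\Q^r\times\Q^r\to\Q^r$.

The parser keeps a stack of cells, initially the single cell $(\bot,0)$. To
read a letter $a$, it takes $c_a$ as its \emph{carry} and proceeds as follows.
Let $(\gamma,x)$ be the top cell and $(\delta,y)$ the carry.
\begin{enumerate}
\item If $(\gamma,\delta)$ is merging, the top cell is removed, the carry
becomes $(\gamma*\delta,P_{\gamma\delta}(x,y))$, and the step is repeated.
\item Otherwise $(\gamma*\delta,y)$ is pushed, and the letter has been read.
\end{enumerate}
The value computed on $w$ is the first coordinate of the vector in the top
cell after $w\dashv$ has been read.
\end{definition}

This is a deterministic shift-reduce parser with polynomial semantic actions.
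The reversal of a polynomial automaton is computed by a parser. It pushes all
the letters, and the carry of the end marker then merges with them one at a
time, holding the current output and state of the automaton.

\begin{proposition}\label{P:parser}
It is decidable whether the function computed by a polynomial parser satisfies
a given identity.
\end{proposition}

\begin{proof}
We first describe the reachable stacks. Consider a run which starts with a top
cell of symbol $\gamma$. Until that cell is removed, the run depends on the
initial stack only through $\gamma$. Let $C_{\gamma\delta}$ be the set of $y$
such that, in some such run, the carry $(\delta,y)$ meets that cell. Let
$V_{\gamma\eta}$ be the set of $y$ such that, in some such run, $(\eta,y)$ is
pushed directly on that cell. By induction on the length of a run, these are
the smallest sets with the following properties.
\begin{enumerate}
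\item If $a\in\Sigma$ and $c_a=(\delta,y)$, then $y\in C_{\gamma\delta}$.
\item If $(\eta,\delta)$ is merging, $x\in V_{\gamma\eta}$ and
$y\in C_{\eta\delta}$, then
$P_{\eta\delta}(x,y)\in C_{\gamma,\eta*\delta}$.
\item If $(\gamma,\delta)$ is not merging, then
$C_{\gamma\delta}\subset V_{\gamma,\gamma*\delta}$.
\end{enumerate}
They are therefore value sets of a polynomial grammar. The stacks reached by
words in $\Sigma^*$ are exactly the sequences
\begin{equation}\label{E:stack}
(\bot,0)(\gamma_1,x_1)\cdots(\gamma_h,x_h),\qquad
h\ge0,\quad\gamma_0=\bot,\quad x_i\in V_{\gamma_{i-1}\gamma_i}.
\end{equation}

Now fix a word $v$, and let the parser read $v\dashv$ from such a stack, whose
cells are revealed from the top downwards. Before a cell is revealed, the
parser has either finished, or is waiting with a carry at some position of
$v\dashv$. This situation is described by an element of a finite set, which we
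call the control, and a vector in $\Q^r$.

When $(\gamma,x)$ is revealed, a waiting parser runs until it removes that cell
or finishes. The new control depends only on the old control and on $\gamma$.
The new vector is a polynomial function of the old vector and $x$, and this
function also depends only on the old control and on $\gamma$. After the bottom
cell has been revealed, the parser has finished.

Carry this out simultaneously for the words $v_1,\dots,v_m$ of the identity.
Let $\kappa$ denote the tuple of controls and $z$ the tuple of vectors, with
initial values $\kappa_0$ and $z_0$. Add a sort $W_{\kappa\gamma}$ for each
$\kappa$ and each $\gamma\in\Gamma$; here $\gamma$ is the symbol of the next cell
to be revealed. Put $z_0$ in $W_{\kappa_0\gamma}$ for every $\gamma$. If
$z\in W_{\kappa\eta}$ and $x\in V_{\gamma\eta}$, and revealing $(\eta,x)$ changes
$(\kappa,z)$ to $(\kappa',z')$, put $z'$ in $W_{\kappa'\gamma}$.

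Finally, add a sort $X$. Its rules take $z\in W_{\kappa\bot}$, reveal
$(\bot,0)$, and apply the polynomial $\Phi$ of the identity to the $m$ outputs.
If $g$ is the function computed by the parser, then by \eqref{E:stack} the value
set of $X$ is
\[
\bigl\{\Phi\bigl(g(wv_1),\dots,g(wv_m)\bigr):w\in\Sigma^*\bigr\}.
\]
Now apply Proposition \ref{P:hilbert}.
\end{proof}

\begin{theorem}\label{T:decide}
\begin{enumerate}
\item It is decidable whether an invertible polynomial automaton and a
polynomial parser compute the same function.
\item Let $f$ and $g$ be computed by polynomial automata, at least one of which
is invertible. It is decidable whether $f=\tilde g$.
\end{enumerate}
\end{theorem}

\begin{proof}
For (1), compute the identities and the set $I$ of Theorem
\ref{T:description}. Compare the two functions on $I$, and test the identities
for the parser by Proposition \ref{P:parser}.

For (2), note that $f=\tilde g$ is equivalent to $g=\tilde f$. Run the search of
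Theorem \ref{T:description} for both automata in parallel. One of the searches
ends, and we test its result on the reversal of the other automaton, as in (1).
\end{proof}

The theorem applies to word-valued functions as well. Let $X$, $X'$ and
$\Delta$ be finite alphabets. For $a\in\Sigma$, let $h_a$ and $h'_a$ be
endomorphisms of $X^*$ and $X'^*$ respectively. Let $\pi:X^*\to\Delta^*$ and
$\pi':X'^*\to\Delta^*$ be morphisms, and let $u\in X^*$ and $u'\in X'^*$.

\begin{corollary}
Suppose that each $h_a$ extends to an automorphism of the free group on $X$.
Then it is decidable whether
\[
\pi h_{a_1}\cdots h_{a_n}(u)=\pi'h'_{a_n}\cdots h'_{a_1}(u')
\qquad\text{for all }a_1\cdots a_n\in\Sigma^*.
\]
\end{corollary}

\begin{proof}
Embed $\Delta^*$ in $SL_2(\mathbb Z)$. Let the registers hold the matrices of
the words $\pi h_{a_1}\cdots h_{a_n}(x)$ for $x\in X$. Reading a letter replaces
these matrices by products of them. The inverse automorphism undoes this step,
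and inversion in $SL_2$ is polynomial. So each matrix entry of the left side is
computed by an invertible automaton. In the same way, each entry of the right
side is the reversal of a function computed by a polynomial automaton. Apply
Theorem \ref{T:decide} to the four entries.
\end{proof}

\section{Products and recursive programs.}\label{S:undec}

For automata which read in the same direction, every polynomial relation among
the outputs can be decided by Proposition \ref{P:hilbert}. For opposite
directions this fails already for a product.

The proof uses two known devices. One is a register which becomes zero when a
counter is decremented below zero, as in \cite{BDSW}. The other is a falling
factorial serving as a zero test for a bounded integer, which Boiret,
Pi\'orkowski and Schmude used for automata with substitution \cite{BPS}.

\begin{theorem}\label{T:product}
It is undecidable whether $f\tilde g=0$, for functions $f$ and $g$ computed by
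polynomial automata with five and two registers respectively.
\end{theorem}

\begin{proof}
It is undecidable whether a two-counter machine halts when started with empty
counters \cite{M}. Let such a machine have a finite set of states
$J\subset\mathbb Z$, initial state $0$, and a halting state $h$ with no outgoing
transition. A transition increments a counter, decrements a positive counter,
or asserts that a counter is zero. For $i\in J$ put
$e_i(j)=\prod_{i'\in J\setminus\{i\}}(j-i')$. Let $\Sigma$ consist of the
transitions and one further letter $b$.

The first automaton has registers $j,x_1,x_2,s,z$, initially $0,0,0,0,1$. A
transition from $i$ to $i'$ which concerns the counter $c$ first multiplies $z$
by $e_i(j)$ and sets $j$ to $i'$. It then acts as follows:
\[
\begin{array}{ll}
\text{increment:}& x_c\mapsto x_c+1,\\
\text{decrement:}& (x_c,z)\mapsto(x_c-1,\ zx_c),\\
\text{zero test:}& (x_c,s)\mapsto(0,\ s+x_c).
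\end{array}
\]
The letter $b$ acts by
\[
(s,z)\mapsto\bigl(s-1,\ z\,e_h(j)(s-1)\bigr).
\]
The output is $z\,e_h(j)$. Let $f$ be the function computed.

Suppose that $f(w)\ne0$. The factors $e_i(j)$ force $w=ub^m$, where $u$ is a
path of transitions from $0$ to $h$. The factors $x_c$ force both counters to
stay nonnegative along $u$. Let $\sigma$ be the value of $s$ after $u$. A
transition increases $x_1+x_2+s$ by at most one, so $0\le\sigma\le|u|$. Also,
$\sigma=0$ exactly when all the zero tests in $u$ are correct.

The suffix $b^m$ contributes the factor
\[
(\sigma-1)(\sigma-2)\cdots(\sigma-m).
\]
So if $m\ge|u|$, then $\sigma=0$ and $u$ is a halting computation. Conversely,
if $u$ is a halting computation, then $f(ub^m)\ne0$ for every $m$.

The second automaton has registers $y,z'$, initially $0,1$, and output $z'$. The
letter $b$ increments $y$, and every other letter acts by
$(y,z')\mapsto(y-1,z'y)$. If $g$ is the function computed and $u$ does not
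contain $b$, then
\[
\tilde g(ub^m)=m(m-1)\cdots(m-|u|+1).
\]
This is nonzero exactly when $m\ge|u|$. Hence $f\tilde g\neq0$ if and only if
the machine halts.
\end{proof}

A \emph{recursive polynomial program} has finitely many global rational
variables. It is built from polynomial assignments, sequential composition,
nondeterministic choice and calls of procedures. It has no tests.

\begin{corollary}\label{C:recursive}
It is undecidable whether a given polynomial vanishes at the end of every run
of a recursive polynomial program. This holds for programs with five variables
and a single procedure, each invocation of which makes at most one recursive
call.
\end{corollary}

\begin{proof}
Identify each letter with its assignments in the first automaton of the
preceding proof. Initialize the five variables as there, and call the procedure
\[
P\ \longrightarrow\ \text{skip}\quad\big|\quad t;\,P;\,b
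\qquad(t\text{ a transition}).
\]
Its runs perform exactly the words $ub^{|u|}$, where $u$ is a sequence of
transitions. So $z\,e_h(j)$ vanishes at the end of every run if and only if the
machine does not halt.
\end{proof}

\begin{remark}
\begin{enumerate}
\item The closest earlier result to Corollary \ref{C:recursive} is the theorem
of Schmitz and Zetzsche \cite{SZ} that coverability is undecidable for pushdown
systems with one counter which can be reset. Combined with the device of
\cite{BDSW}, it gives another route to undecidability, with two variables and
unrestricted recursion.
\item Invertibility was used for two purposes in Theorem
\ref{T:description}. It allowed us to pass from $wu_s$ back to $w$, and it made
the action on $S$ transitive. We do not know whether $f=\tilde g$ is decidable
when neither automaton is invertible.
\end{enumerate}
\end{remark}

\end{document}
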